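\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title[Effective boundedness without Chow varieties]{Effective boundedness for families of canonically polarized manifolds without Chow varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J10, 14D06}

\begin{abstract}
We give a short proof of a corrected form of Heier's effective bound for the number of deformation types of families of canonically polarized manifolds over a curve, smooth outside a finite set $S$. A correction is needed, because we show that the original statement fails for certain very large $S$. With deformation types defined over the complement of $S$, we prove a bound valid for all $S$. It implies Heier's bound unless $S$ is extremely large, and always does so when $S$ is the exact degeneracy locus. The count uses only linear projections, resultants and B\'ezout's theorem.
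\end{abstract}

\maketitle

\section{Introduction and statement of the effective bounds}

\subsection{Families of curves}
Fix a smooth complex projective curve $B$ of genus $q\geq 2$ and a set $S\subset B$ of $s$ points, and write $B^\circ=B\setminus S$. Parshin \cite{P} and Arakelov \cite{A} confirmed Shafarevich's conjecture that $B^\circ$ carries only finitely many nonisotrivial smooth families of curves of a given genus $g\geq2$. Caporaso \cite{Cap} bounded their number in terms of $(g,q,s)$, and Heier \cite{H04} found an effective such bound by using Chow varieties twice.

\subsection{Fibers of arbitrary dimension}
Families with fibers of dimension $n\geq2$ need not be rigid, so one counts deformation types. Finiteness results are due to Bedulev and Viehweg \cite{BV} and to Kov\'acs and Lieblich \cite{KL}; see \cite{Sh} for a recent extension. Effective bounds were given by Heier \cite{H09} and by Heier and Takayama \cite{HT}, in both cases by counting the components of a single Chow variety. This note concerns the main theorem of \cite{H09}.

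Let $n\geq 1$. A morphism $f:X\to B$ from a projective manifold of dimension $n+1$ is \emph{admissible} if it is nonisotrivial and $X^\circ=f^{-1}(B^\circ)\to B^\circ$ is a smooth family of canonically polarized manifolds. All manifolds are connected.

\begin{definition}\label{def}
Two admissible families $X_1,X_2$ have the same \emph{deformation type} if there are an irreducible quasi-projective variety $T$, points $t_1,t_2\in T$, and a smooth projective family of canonically polarized manifolds over $B^\circ\times T$ that restricts to $X_i^\circ$ over $B^\circ\times\{t_i\}$.

They have the same \emph{weak deformation type} if such a family exists over some Zariski-open subset of $B\times T$ containing $B^\circ\times\{t_1,t_2\}$. In this case the singular fibers may move. We count the classes of the equivalence relations so generated.
\end{definition}

After taking a closure over $B\times T$, the first notion gives a deformation in the sense of \cite[Definition 1.2]{HT}. That is the definition under which Heier's theorem is restated in \cite[Theorem 1.4]{HT}. The wording in \cite{H09} is more restrictive; see Remark \ref{scope}.

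Let $m$ be the least even integer with
$$m\geq (e+\tfrac12)n^{7/3}+\tfrac12n^{5/3}+(e+\tfrac12)n^{4/3}+3n+\tfrac12n^{2/3}+5.$$
Then $m\geq(n+2)^2$, and the $m$-canonical divisor of every canonically polarized $n$-fold is very ample \cite[Corollary 4.2]{H02}. Fix $b_0\in B^\circ$ and put
$$F=f^{-1}(b_0),\qquad D=mK_X+\tfrac m2(q+1)F.$$
For integers $d$ and $p_{\max}$, we consider the admissible families with
\begin{equation}\label{hyp}
D^{[n+1]}+n\leq p_{\max},\qquad (D+(2q+1)F)^{[n+1]}=d.
\end{equation}
The brackets denote the moving self-intersection number \cite[Definition 11.4.10]{L}. For a divisor whose linear system is birational, it is the degree of the image of $X$. Set $N=(q+2)(p_{\max}+1)-1$ and
$$M=\binom{(N+1)d}{N}^{(N+1)\left(d\binom{d+n}{n+1}+\binom{d+n}{n}\right)}.$$
Theorem 1.3 of \cite{H09} asserts that, for every $S$, these families have at most $M$ deformation types. The number $M$ does not involve $s$, and in this generality the assertion is false (Proposition \ref{counter}). We prove the following instead.

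\begin{theorem}\label{main}
Consider the admissible families satisfying \eqref{hyp}, and let $c=(n+2)^{n+1}d^{n+2}$.
\begin{enumerate}
\item[(a)] For every $S$, they have at most $\big((s+1)\,d^{8n+14}\big)^{c}$ deformation types.
\item[(b)] They have at most $M$ deformation types if $s<d^N$. This inequality is automatic if $S$ is the exact degeneracy locus of one of them, meaning that its $X^\circ$ extends over no point of $S$ as a smooth family of canonically polarized manifolds.
\item[(c)] For every $S$, they have at most $M$ weak deformation types.
\end{enumerate}
\end{theorem}

The proof places the equations of all the families in one vector space. There, resultants attach to each family a divisor $\Delta$ on $B$ that records its singular fibers. Fixing $\Delta$ keeps these fibers in place, and B\'ezout's theorem counts the resulting components. We need no Chow variety or estimate of its complexity, no analytic extension theorem, no bound for $h^0(X,D)$ and no generic flatness. Besides standard facts and the very ampleness behind the choice of $m$, the only input is Kawamata's semipositivity theorem.

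Several ideas are borrowed. The vanishing argument in Lemma \ref{embed} is that of \cite[Proposition 2.6]{HT}. Cutting out a variety by cones, as in Lemma \ref{cones}, is Mumford's method \cite{M}. Counting components through projections and B\'ezout's theorem is in the tradition of \cite{Cat}, \cite[Section I.3]{Ko} and \cite{G}. The divisor $\Delta$ is an explicit substitute for the pull-back of the boundary of a moduli space (cf.\ \cite{BV}, \cite{KL}).

\begin{remark}\label{scope}
Definition 1.2 of \cite{H09} also asks that a deformation extend over $B\times T$ with every member admissible, and so with total space smooth above $S$. Proposition \ref{counter} applies to that definition too. However, we do not prove upper bounds for it when $n\geq2$ and $S\neq\emptyset$. They would require a simultaneous resolution above $S$, which \cite{H09} does not construct either.

In the other cases, (a) and (b) hold for that definition as well. For $n=1$, deformations are trivial by Arakelov's rigidity theorem \cite{A}. For $S=\emptyset$, one only has to delete from $T$ the isotrivial members. These form a closed set, namely the set where the map from $B$ to the coarse moduli space \cite{V} is constant.
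\end{remark}

\section{Proof of Theorem \ref{main}}
It suffices to bound the number of types in an arbitrary nonempty finite collection of admissible families $X_i\to B$ satisfying \eqref{hyp}. Put
$$r=2n+2,\qquad P=B\times\PP^r,\qquad L=\OO_B((2q+1)b_0),\qquad H=L\boxtimes\OO(1).$$
The line bundle $H$ is very ample. We embed $P$ by $|H|$ and measure degrees accordingly.

\begin{lemma}\label{embed}
Let $f:X\to B$ be admissible and satisfy \eqref{hyp}. There is a closed embedding $X^\circ\subset B^\circ\times\PP^r$ over $B^\circ$ such that $\OO(1)$ is $m$-canonical on the fibers and the closure $Z\subset P$ has degree at most $d$. Moreover,
\begin{equation}\label{lower}
d\geq(n+1)(2q+1),\qquad p_{\max}\geq m^n.
\end{equation}
\end{lemma}

\begin{proof}
Write $\EE=f_*\OO_X(D)=f_*\omega_{X/B}^m\otimes\mathcal N$, where $\mathcal N$ is a line bundle of degree $m(2q-2)+\frac m2(q+1)>2q$. Kawamata's theorem \cite[Theorem 1]{Ka} says that, for a projective manifold fibered over a curve with connected fibers, $f_*\omega_{X/B}^m$ is nef. It therefore has no nonzero map to a line bundle of negative degree. By Serre duality, $H^1(B,\EE(-b-b'))=0$ for all $b,b'\in B$. By Kodaira vanishing and base change, the fiber of $\EE$ at $b\in B^\circ$ is $H^0(X_b,mK_{X_b})$. Hence
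\begin{equation}\label{onto}
H^0(X,D)\to H^0(X_b,mK_{X_b})\oplus H^0(X_{b'},mK_{X_{b'}})
\end{equation}
is surjective for distinct $b,b'\in B^\circ$.

In particular, $|D|$ embeds each of these fibers. Their secant and tangent lines together sweep out a set of dimension at most $2n+2=r$. So $r+1$ general sections of $D$ still embed each of them, which gives $X^\circ\subset B^\circ\times\PP^r$. The sections of $H$ pull back to sections of $D+(2q+1)F$. Thus $Z$ is a birational linear projection of the image of $X$ under $|D+(2q+1)F|$, and $\deg Z\leq d$.

Expanding $H^{n+1}\cdot Z$ gives $\deg Z\geq(n+1)(2q+1)m^nK_F^n$, whence the first inequality in \eqref{lower}. By \eqref{onto}, the system $|D|$ is injective on $X^\circ$ and maps $F$ onto a component of a hyperplane section of the image of $X$. So $D^{[n+1]}\geq m^nK_F^n$, whence the second.
\end{proof}

Let $Z_i\subset P$ be the variety so obtained from $X_i$. Next we put equations for all the $Z_i$ in one small vector space.

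\begin{lemma}\label{cones}
There are a linear subspace $A\subset H^0(P,H^d)^{\oplus(3n+4)}$ with $\dim A\leq c$ and elements $a_i\in A$ such that the zero scheme of $a_i$ has support $Z_i$ and equals $X_i^\circ$ over $B^\circ$.
\end{lemma}

\begin{proof}
A general tuple $\ell=(\ell_0,\dots,\ell_{n+2})$ of sections of $H$ projects $Z_i$ finitely onto a hypersurface in $\PP^{n+2}$ of degree at most $d$. Multiply its reduced equation by a power of $\ell_0$ to get a form $g_{i,\ell}$ of degree $d$ in $\ell_0,\dots,\ell_{n+2}$. This is a section of $H^d$ vanishing on $Z_i$.

Let $Q_i$ be the disjoint union of $P\setminus Z_i$ and the variety of pairs $(x,v)$, where $x$ is a smooth point of $Z_i$ and $v$ is a tangent direction of $P$ at $x$ not tangent to $Z_i$. Then $\dim Q_i=n+1+r=3n+3$. We say that $g_{i,\ell}$ \emph{excludes} $x$ if $g_{i,\ell}(x)\neq0$, and excludes $(x,v)$ if its derivative along $v$ is nonzero. This is an open condition on $Q_i$.

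Any given element of $Q_i$ is excluded for general $\ell$. Indeed, the center of projection has codimension $n+3$, so it misses the cone over $Z_i$ with vertex $x$. Hence no point of $Z_i\setminus\{x\}$ has the same image as $x$. Also $\ell_0(x)\neq0$. This settles the case $x\notin Z_i$. For a pair $(x,v)$, the center also misses the $(n+2)$-plane spanned by $v$ and the embedded tangent space of $Z_i$ at $x$. The hypersurface is then smooth at the image of $x$, and the image of $v$ is not tangent to it.

Now choose $3n+4$ tuples $\ell$ in succession. At each step, pick a point in every irreducible component of the part of each $Q_i$ not yet excluded, and choose $\ell$ so that these finitely many points are excluded. The dimension of the remaining part drops each time, so finally nothing remains. Let $a_i$ be the tuple of the resulting $g_{i,\ell}$. Its zero scheme has support $Z_i$. It has the same tangent space as $Z_i$ at each smooth point of $Z_i$, and so equals $Z_i$ there.

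Let $A$ be the direct sum, over the chosen $\ell$, of the spaces of sections given by forms of degree $d$ in $\ell$. Since $d\geq10$ by \eqref{lower},
\[\dim A\leq(3n+4)\binom{d+n+2}{n+2}\leq(n+2)^2d^{n+2}\leq c.\qedhere\]
\end{proof}

We regard $a\in A$ as a tuple of forms of degree $d$ in the coordinates $x_0,\dots,x_r$ of $\PP^r$, with coefficients in $H^0(B,L^d)$. Let $Y_{a,b}\subset\PP^r$ be its zero scheme at $b\in B$. Call $(a,b)$ \emph{degenerate} if some Zariski tangent space of $Y_{a,b}$ has dimension greater than $n$, and set
$$A_0=\{a\in A:\dim Y_{a,b}\geq n\text{ for all }b\in B\}.$$
Then $a_i\in A_0$, and $(a_i,b)$ can be degenerate only if $b\in S$. Put
$$\delta=(n+2)d,\qquad E=(n+2)(r+1)\delta^r.$$
By \eqref{lower}, we have $E\leq d^{4n+6}$.

\begin{lemma}\label{res}
The set $A_0$ is defined by equations of degree at most $E$. There is a set $\mathcal R$ of polynomial maps $R:A\to H^0(B,L^{dE})$, homogeneous of degree $E$, such that $(a,b)$ is degenerate if and only if $R(a)$ vanishes at $b$ for all $R\in\mathcal R$.
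\end{lemma}

\begin{proof}
The resultant of $k+1$ forms of degree $\nu$ on $\PP^k$ is homogeneous of degree $(k+1)\nu^k$ in their coefficients, and vanishes exactly when they have a common zero \cite[Chapter 13]{GKZ}. If a collection of such forms has no common zero, then neither do $k+1$ general linear combinations of them. So a collection has a common zero if and only if every $(k+1)$-tuple of its linear combinations has resultant zero.

We have $\dim Y_{a,b}\geq n$ if and only if $Y_{a,b}$ meets every $(n+2)$-plane in $\PP^r$. Taking resultants on all these planes, for all $b$, gives equations for $A_0$ of degree $(n+3)d^{n+2}\leq E$.

The pair $(a,b)$ is degenerate if and only if the Jacobian matrix $\partial a/\partial x$ has rank less than $r-n=n+2$ at some point of $Y_{a,b}$. Such points are the common zeros over $b$ of
\begin{equation}\label{jac}
g^{n+2}\quad\text{and}\quad x_j^{n+2}\mu,
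\end{equation}
where $g$ runs through the entries of $a$, $\mu$ runs through the minors of size $n+2$ of $\partial a/\partial x$, and $0\leq j\leq r$. These are sections of $H^\delta$, homogeneous of degree $n+2$ in $a$. Let $\mathcal R$ consist of the resultants, with respect to $x$, of all $(r+1)$-tuples of their constant linear combinations.
\end{proof}

The schemes $Y_{a,b}$ may have extra components and need not form a flat family. Nevertheless, a dimension count extracts a smooth family from them.

\begin{proposition}\label{smooth}
Let $T$ be a smooth irreducible variety and $\alpha:T\to A_0$ a morphism whose image contains one of the $a_i$. Let $U\subset B\times T$ be the Zariski-open set of $(b,t)$ for which $(\alpha(t),b)$ is not degenerate. Then there is a smooth projective family $\XX\to U$ of canonically polarized manifolds that restricts to $X_i^\circ$ over $B^\circ\times\{t\}$ whenever $\alpha(t)=a_i$.
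\end{proposition}

\begin{proof}
Let $\YY\subset U\times\PP^r$ be the zero scheme of $\alpha$. All its fibers over $U$ have dimension at least $n$. So it has an irreducible component $\XX$, which we take reduced, of dimension at least $n+\dim U$. At every point of $\XX$, the differential of $\XX\to U$ has kernel of dimension at most $n$. It follows that $\XX$ is smooth of dimension exactly $n+\dim U$ and that the differential is everywhere surjective. Thus $\XX\to U$ is smooth and projective, hence also surjective.

If $\alpha(t)=a_i$, then the part of $\XX$ over $B^\circ\times\{t\}$ is a closed subscheme of dimension $n+1$ of the variety $X_i^\circ$, so it equals $X_i^\circ$. In particular, one fiber of $\XX\to U$ is connected and satisfies $m\,c_1(K)=c_1(\OO(1))$. By Ehresmann's theorem, all fibers have these two properties. Since ampleness is a numerical property, they are canonically polarized.
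\end{proof}

For the count we recall a standard form of B\'ezout's theorem.

\begin{lemma}\label{bezout}
On an irreducible projective variety $V$, the common zero set of any collection of sections of $\OO_V(\nu)$, $\nu\geq1$, has at most $\nu^{\dim V}\deg V$ irreducible components.
\end{lemma}

\begin{proof}
Give an irreducible $W\subset V$ the weight $\nu^{\dim W}\deg W\geq1$. Replacing $W$ by the components of its intersection with the zero set of one section does not increase the total weight. Finitely many sections suffice, and we apply them one at a time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Let $\Delta_i$ be the largest effective divisor on $B$ on which all the sections $R(a_i)$, $R\in\mathcal R$, vanish. It is supported in $S$, and its degree is at most $(2q+1)dE\leq d^2E$. Its support is the image of the subset of $Z_i$ cut out by the sections \eqref{jac} for $a=a_i$. Each component of this subset lies over a single point of $S$, so Lemma \ref{bezout} gives
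\begin{equation}\label{supp}
\#\Supp\Delta_i\leq\delta^{n+1}d=c.
\end{equation}
Thus $\Delta_i$ is a sum of $c$ terms, each zero or of the form $\nu b$ with $b\in S$ and $1\leq\nu\leq d^2E$. At most $(1+sd^2E)^c$ divisors occur.

Fix one of them, say $\Delta$, and let
$$A_\Delta=\{a\in A_0: R(a)\in H^0(B,L^{dE}(-\Delta))\text{ for all }R\in\mathcal R\}.$$
This set is defined in $A$ by equations of degree at most $E$. By Lemma \ref{bezout}, applied to the projective closure of $A$, it has at most $E^c$ irreducible components. Let $A'_\Delta\subset A_\Delta$ be the set where the $R(a)$, \emph{as sections of $L^{dE}(-\Delta)$}, have no common zero on $B$. It is Zariski-open because $B$ is projective, and it contains every $a_i$ with $\Delta_i=\Delta$.

Suppose that two such points $a_i,a_j$ lie on the same irreducible component of $A'_\Delta$. Join them by an irreducible curve in that component, and let $\alpha:T\to A'_\Delta$ be its normalization. (If $a_i=a_j$, let $T$ be a point.) Then $(\alpha(t),b)$ is degenerate only for $b\in\Supp\Delta\subset S$. So $U$ contains $B^\circ\times T$ in Proposition \ref{smooth}, and $X_i,X_j$ have the same deformation type. The number of types is therefore at most
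\[(1+sd^2E)^cE^c\leq\big((s+1)d^2E^2\big)^c\leq\big((s+1)d^{8n+14}\big)^c.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b) and (c)]
By \eqref{lower}, we have $N\geq4m^n\geq4(n+2)^{2n}$. Hence $N\geq8n+14$. Since $(n+2)!\leq2(n+2)^n$, we also get $N\geq2(n+2)^{n+1}(n+1)!$. The inequalities $\binom{(N+1)d}{N}\geq d^N$ and $\binom{d+n}{n+1}\geq d^{n+1}/(n+1)!$ now give
$$\log_dM\geq\frac{N^2d^{n+2}}{(n+1)!}\geq2Nc.$$
If $s<d^N$, the bound in (a) is at most $d^{2Nc}\leq M$.

Proposition \ref{smooth}, with $T$ a point, extends $X_i^\circ$ over $B\setminus\Supp\Delta_i$. So if $S$ is the exact degeneracy locus of a family, which we may include among the $X_i$, then \eqref{supp} gives $s\leq c\leq d^{2n+3}<d^N$. This proves (b).

Finally, $A_0$ has at most $E^c\leq M$ irreducible components. If $a_i$ and $a_j$ lie on the same one, we join them by a curve as before. Proposition \ref{smooth} shows that $X_i$ and $X_j$ have the same weak deformation type. This proves (c).
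\end{proof}

\section{The necessity of a restriction on $S$}

\begin{proposition}\label{counter}
For every $B$, $b_0$ and $n\geq1$, there are $d$ and $p_{\max}$ with the following property. For every $k$ there is a finite set $S\subset B\setminus\{b_0\}$ for which the admissible families satisfying \eqref{hyp} have at least $k$ deformation types. This holds both for Definition \ref{def} and for \cite[Definition 1.2]{H09}.
\end{proposition}

\begin{proof}
Let $Y\to\PP^1$ be the fibration given by a general pencil of plane quartics. Let $C\neq\emptyset$ be its set of critical values, with the coordinate chosen so that $\infty\notin C$. The singular fibers are irreducible with one node. By the Picard--Lefschetz formula, the local monodromy on $H^1$ has infinite order at each point of $C$. If $n>1$, replace $Y$ by its product with a fixed canonically polarized manifold of dimension $n-1$.

Take a nonconstant meromorphic function $u$ on $B$. For $\lambda\in\mathbb C$, let $X_\lambda\to B$ be the pull-back of $Y$ by $u+\lambda$, and let $\Sigma_\lambda=(u+\lambda)^{-1}(C)$. After discarding finitely many $\lambda$, we may assume that $u+\lambda$ is unramified over $C$ and that $b_0\notin\Sigma_\lambda$. Then $X_\lambda$ is a projective manifold, smooth over $B\setminus\Sigma_\lambda$. It is nonisotrivial, since an isotrivial family of canonically polarized manifolds has finite monodromy. Thus it is admissible whenever $S\supset\Sigma_\lambda$.

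The two moving self-intersection numbers in \eqref{hyp} are integers that do not depend on $S$. So there are $d$ and $p_{\max}$ such that \eqref{hyp} holds for uncountably many $\lambda$. Each point of $B$ lies in $\Sigma_\lambda$ for only finitely many $\lambda$, and $\operatorname{Aut}(B)$ is finite. We can therefore choose $k$ of these $\lambda$ whose sets $\Sigma_\lambda$ are pairwise inequivalent under $\operatorname{Aut}(B)$. Let $S$ be the union of these $k$ sets.

By Ehresmann's theorem, the set of points of $S$ with nontrivial local monodromy on $H^1$ is constant in a smooth proper family over $B^\circ\times T$ with $T$ connected. For $X_\lambda$ this set is $\Sigma_\lambda$. Hence the $k$ families have distinct deformation types, even if isomorphisms are allowed to act on the base.

The same invariant works for a deformation $\XX\to B\times T$ in the sense of \cite{H09}, although flatness and properness are not listed there. The fibers of $\XX\to T$ are smooth of dimension $n+1$. So $\XX$ embeds locally in the product of $T$ with a polydisc of that dimension, and each slice of the image is either empty or the whole polydisc. As the fibers are compact and connected, each has a neighborhood that is smooth and proper over a locally closed analytic subset of $T$. The invariant is thus locally constant on $\XX$, which is connected by definition.
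\end{proof}

Taking $k=M+1$ contradicts \cite[Theorem 1.3]{H09} as stated. The step that fails is in the proof of \cite[Proposition 2.10]{H09}, where a neighborhood in the Chow variety is shrunk so that all its members become smooth over $B^\circ$. This is not always possible, because arbitrarily close members can have singular fibers near $S$ but outside it. In our proof, fixing $\Delta$ rules this out. The example does not contradict \cite[Corollary 3.1]{H09} or \cite[Theorem 1.1]{HT}, whose bounds grow with $s$.

\begin{thebibliography}{GKZ}

\bibitem[A]{A} S.~Ju. Arakelov, \emph{Families of algebraic curves with fixed degeneracies}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{35} (1971), 1269--1293.

\bibitem[BV]{BV} E. Bedulev and E. Viehweg, \emph{On the Shafarevich conjecture for surfaces of general type over function fields}, Invent. Math. \textbf{139} (2000), 603--615.

\bibitem[Cap]{Cap} L. Caporaso, \emph{On certain uniformity properties of curves over function fields}, Compositio Math. \textbf{130} (2002), 1--19.

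\bibitem[Cat]{Cat} F. Catanese, \emph{Chow varieties, Hilbert schemes and moduli spaces of surfaces of general type}, J. Algebraic Geom. \textbf{1} (1992), 561--595.

\bibitem[GKZ]{GKZ} I.~M. Gelfand, M.~M. Kapranov and A.~V. Zelevinsky, \emph{Discriminants, resultants, and multidimensional determinants}, Birkh\"auser, 1994.

\bibitem[G]{G} L. Guerra, \emph{Complexity of Chow varieties and number of morphisms on surfaces of general type}, Manuscripta Math. \textbf{98} (1999), 1--8.

\bibitem[H02]{H02} G. Heier, \emph{Effective freeness of adjoint line bundles}, Doc. Math. \textbf{7} (2002), 31--42.

\bibitem[H04]{H04} G. Heier, \emph{Uniformly effective Shafarevich Conjecture on families of hyperbolic curves over a curve with prescribed degeneracy locus}, J. Math. Pures Appl. \textbf{83} (2004), 845--867.

\bibitem[H09]{H09} G. Heier, \emph{Uniformly effective boundedness of Shafarevich Conjecture-type for families of canonically polarized manifolds}, arXiv:0910.0815 (2009). All references are to this preprint.

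\bibitem[HT]{HT} G. Heier and S. Takayama, \emph{On uniformly effective birationality and the Shafarevich Conjecture over curves}, arXiv:1105.3439 (2011).

\bibitem[Ka]{Ka} Y. Kawamata, \emph{Kodaira dimension of algebraic fiber spaces over curves}, Invent. Math. \textbf{66} (1982), 57--71.

\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[KL]{KL} S.~J. Kov\'acs and M. Lieblich, \emph{Boundedness of families of canonically polarized manifolds: a higher dimensional analogue of Shafarevich's conjecture}, Ann. of Math. \textbf{172} (2010), 1719--1748; erratum, \textbf{173} (2011), 585--617.

\bibitem[L]{L} R. Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem[M]{M} D. Mumford, \emph{Varieties defined by quadratic equations}, in: Questions on Algebraic Varieties (C.I.M.E., Varenna, 1969), Cremonese, 1970, 29--100.

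\bibitem[P]{P} A.~N. Parshin, \emph{Algebraic curves over function fields I}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{32} (1968), 1191--1219.

\bibitem[Sh]{Sh} J. Shentu, \emph{Geometric Shafarevich boundedness conjecture for families of polarized varieties}, arXiv:2605.09847 (2026).

\bibitem[V]{V} E. Viehweg, \emph{Quasi-projective moduli for polarized manifolds}, Springer, 1995.

\end{thebibliography}

\end{document}
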